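# A short proof of the Hägg–Shapiro theorems on the zeros of derivatives of polynomial powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a complex polynomial. Hägg and Shapiro proved that when $m/n\to\alpha\in(0,\deg P)$, the zeros of $(P^n)^{(m)}$ have a limiting distribution and converge in Hausdorff distance to its support, stably under perturbation of $P$. They deduced the structure of the "full shadow" of $P$. We prove these results at full strength without the saddle-point method. The limit measure comes from integrating one exact derivative. Stray zeros are excluded by a maximum argument for linear differential equations.

## 1. Introduction

Let $\mathcal P$ be the space of monic polynomials of degree $d\ge2$, and let $c_P$ be the mean of the roots of $P\in\mathcal P$. For a nonconstant polynomial $f$, let $Z(f)$ be its zero set and $\nu(f)$ its normalized zero-counting measure. Convergence of measures is weak, and convergence of compact sets is in the Hausdorff distance $d_H$. Put $U_\mu(z)=\int\log|z-\zeta|\,d\mu(\zeta)$.

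An *escape path* is a path from $0$ to $\infty$ made of finitely many segments and a ray. For $0<\alpha<d$ and $z\notin Z(P)$, set
$$
L_z(t)=\log|P(z+t)|-\alpha\log|t|,\qquad
B(z)=\sup_{\Gamma}\ \min_{t\in\Gamma}L_z(t),
$$
where $\Gamma$ runs over escape paths. The function $L_z$ is continuous from the Riemann sphere to $[-\infty,\infty]$, and equals $+\infty$ at $0$ and $\infty$. The number $B(z)$ is the *barrier* of [HS1]. It is finite, because some ray avoids the zeros of $P(z+t)$ and every escape path meets the unit circle. Finally, let
$$
h(\alpha)=d\log d-\alpha\log\alpha-(d-\alpha)\log(d-\alpha).
$$

**Theorem A.** For each $(P,\alpha)\in\mathcal P\times[0,d]$ there is a probability measure $\mu_{\alpha,P}$ on $\operatorname{conv}Z(P)$ with the following properties. Put
$$
E_{0,P}=Z(PP'),\qquad E_{\alpha,P}=\operatorname{supp}\mu_{\alpha,P}\quad(0<\alpha<d),\qquad E_{d,P}=\{c_P\}.
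$$

1. If $P_n\to P$ in $\mathcal P$, $1\le m_n<dn$ and $m_n/n\to\alpha$, then
$$
\nu\big((P_n^n)^{(m_n)}\big)\to\mu_{\alpha,P},\qquad Z\big((P_n^n)^{(m_n)}\big)\to E_{\alpha,P}.
$$
2. Both $\mu_{\alpha,P}$ and $E_{\alpha,P}$ are jointly continuous in $(P,\alpha)$. For every continuous $\varphi$, the quantities
$$
\int\varphi\,d\nu\big((P^n)^{(m)}\big)-\int\varphi\,d\mu_{m/n,P}
\quad\text{and}\quad
d_H\big(Z((P^n)^{(m)}),E_{m/n,P}\big)
$$
tend to $0$ as $n\to\infty$, uniformly for $1\le m<dn$ and $P$ in compact subsets of $\mathcal P$.
3. For $0<\alpha<d$ and $z\notin Z(P)$, we have $(d-\alpha)U_{\mu_{\alpha,P}}(z)+h(\alpha)=B(z)$.

Pooling all derivative orders, define
$$
\mathcal Z_{P,n}=\bigcup_{0\le m<dn}Z\big((P^n)^{(m)}\big),\qquad
\mathcal F_{P,n}=\bigcup_{1\le k\le n}\mathcal Z_{P,k},\qquad
\bar\nu_{P,n}=\nu\Big(\prod_{0\le m<dn}(P^n)^{(m)}\Big).
$$
The *full shadow*, the *core* and the *shadow measure* are
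$$
\mathcal S_P=\overline{\bigcup_{n\ge1}\mathcal Z_{P,n}},\qquad
\mathcal K_P=\overline{\bigcup_{0<\alpha<d}E_{\alpha,P}},\qquad
\rho_P=\frac2{d^2}\int_0^d(d-\alpha)\mu_{\alpha,P}\,d\alpha .
$$
Points of $\mathcal S_P\setminus\mathcal K_P$ are called *transients*.

**Theorem B.**

1. We have $\mathcal Z_{P,n}\to\mathcal K_P$, $\mathcal F_{P,n}\to\mathcal S_P$ and $\bar\nu_{P,n}\to\rho_P$, uniformly on compact subsets of $\mathcal P$. The three limits are continuous in $P$, so they are unchanged if $P$ on the left is replaced by $P_n\to P$. Moreover,
$$
\operatorname{supp}\rho_P=\mathcal K_P=\bigcap_M\overline{\bigcup_{n\ge M}\mathcal Z_{P,n}}.
$$
2. The core is a compact connected subset of $\operatorname{conv}Z(P)$ containing $Z(PP')$ and $c_P$.
3. Every compact set disjoint from $\mathcal K_P$ contains finitely many transients. Each transient is isolated in $\mathcal S_P$, and lies in $\mathcal Z_{P,n}$ for at least one but only finitely many $n$. The sets $\mathcal S_P$ and $\mathcal K_P$ have the same interior and area.
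4. If $P$ has at least two distinct roots, then $\mathcal K_P$ is both the set of accumulation points and the largest perfect subset of $\mathcal S_P$.
5. We have $\mathcal S_{P^k}\to\mathcal K_P=\bigcap_k\mathcal S_{P^k}$, and $\mathcal S_{P^j}\subseteq\mathcal S_{P^k}$ when $k\mid j$.

### Previous work

Bøgvad, Hägg and Shapiro [BHS] proved that $\mu_{\alpha,P}$ exists when $P$ and $P'$ have simple roots. The general results are due to Hägg and Shapiro [HS1]. Theorem A is their Theorem 1.1, together with their potential formula and endpoint limits. Theorem B is their Theorems 1.2 and 1.3, except for one counterexample. Section 6 supplies such a counterexample and proves their Theorem 1.4, so all four of their main theorems are covered.

To my knowledge, [HS1] contains the only previous proof. The sequels [HS2, HS3] import its contour lemmas, and [HS2] extends the same method to more general sequences of polynomials.

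### What is new

The contribution is the proof of Theorem A, which has three steps.

* **The limit measure (§2).** In [HS1], a contour through the connecting saddles is built from the topology of a level graph, shown to persist under perturbation, and used for a uniform Gaussian expansion (Lemmas 2.4–2.8 and Proposition 3.1). Here the upper bound is Cauchy's estimate, and the lower bound is the single identity (1).
* **No stray zeros (§3).** In [HS1] this needs the same apparatus and Lemma 2.9. At the roots of $P$ it also needs the atoms of the limit, a threshold lemma, and an analysis of splitting roots (Proposition 3.4 and Lemmas 3.7–3.8). Here one general lemma treats all points alike.
* **The endpoints (§4).** A second uniform saddle expansion (their Lemma 4.1) is replaced by a short induction.

The deduction of Theorem B in §5 is elementary and largely follows [HS1].

Several ingredients have classical models. Identity (1) is an analogue of the incomplete beta integral for a binomial tail, and of Szegő's integral for the sections of $e^z$. Lemma 2(a) is the familiar principle that a limiting Cauchy transform annihilates the symbol; see [BR]. The proof of Lemma 2 uses a penalized maximum as in Ekeland's principle [E]. Differential equations for $(P^n)^{(m)}$ go back to Ciorănescu; see [BHS].

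### Conventions and two standard facts

The index $n$ tends to infinity through an arbitrary infinite set of integers, so we may pass to subsequences freely.

**(F1)** *If probability measures $\nu_n$ on a fixed compact set converge to $\nu$, then $U_{\nu_n}\to U_\nu$ in $L^1_{\rm loc}$.* This holds because $\zeta\mapsto\log|\cdot-\zeta|$ is continuous into $L^1$ of any disc.

**(F2)** *Let $g_n,g$ be maps between two metric spaces such that $g_n(x_n)\to g(x)$ whenever $x_n\to x$. Then $g$ is continuous, and $g_n\to g$ uniformly on compact sets.* Indeed, given $x_j\to x$, choose $n_1<n_2<\cdots$ with $g_{n_j}(x_j)$ within $1/j$ of $g(x_j)$. This shows that $g(x_j)\to g(x)$. Uniformity follows by extracting convergent subsequences.

In §§2–4 we fix $P_n\to P$ and $m=m_n$ as in Theorem A(1). We write $f_k=(P_n^n)^{(k)}/k!$, so that
$$
P_n(z+t)^n=\sum_k f_k(z)\,t^k .
$$
By the Gauss–Lucas theorem, the zeros of $f_m$ lie in $\operatorname{conv}Z(P_n)$, and hence in a fixed compact set.

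## 2. The limit measure

Let $0<\alpha<d$. We first estimate $d$ consecutive coefficients together. Put
$$
M_n(z)=\max_{m\le k<m+d}|f_k(z)|.
$$

**Proposition 1.** For every $z\notin Z(P)$, we have $\frac1n\log M_n(z)\to B(z)$.

*Proof.* Write $p_n(t)=P_n(z+t)$, $p(t)=P(z+t)$ and $L=L_z$.

*Upper bound.* Let $B(z)<\ell<\ell'$, and let $\Omega$ be the component of the open set $\{L>\ell\}\subset\mathbb C$ that contains $0$. It is bounded. Otherwise it would contain all large $t$, and hence an escape path, contrary to $\ell>B(z)$.

Since $L=\ell$ on $\partial\Omega$, the compact set $\overline\Omega$ lies in the open set $V=\Omega\cup\{L<\ell'\}$. The usual square-grid construction gives a cycle $\gamma$ in $V\setminus\overline\Omega$ that winds once around each point of $\overline\Omega$ [R, Theorem 13.5]. On $\gamma$ we have $L<\ell'$. Hence $|p_n(t)|^n|t|^{-k}\le e^{n\ell'}$ on $\gamma$ for large $n$ and $m\le k<m+d$. Cauchy's formula
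$$
f_k(z)=\frac1{2\pi i}\int_\gamma p_n(t)^n\,t^{-k-1}\,dt
$$
now gives $M_n(z)=O(e^{n\ell'})$.

*Lower bound.* Consider the tail $R(t)=\sum_{k\ge m}f_k(z)t^k$ of $p_n^n$. The quotient $R/p_n^n$ is $0$ at $t=0$ and tends to $1$ at infinity. So along any escape path $\Gamma$ avoiding the zeros of $p_n$,
$$
1=\int_\Gamma\Big(\frac{R}{p_n^n}\Big)'dt=\int_\Gamma\frac{W(t)}{p_n(t)^{n+1}}\,dt,
\qquad W=p_nR'-np_n'R. \tag{1}
$$

The polynomial $W$ is divisible by $t^{m-1}$. It is unchanged when $R$ is replaced by $R-p_n^n$, which has degree less than $m$. Hence $\deg W\le m+d-2$. The $d$ remaining coefficients of $W$ are linear combinations of $f_m(z),\dots,f_{m+d-1}(z)$ with weights $O(n)$. Therefore
$$
|W(t)|\le Cn\,M_n(z)\,|t|^{m-1}(1+|t|)^{d-1}.
$$

Fix an escape path $\Gamma$ avoiding the zeros of $p$. On $\Gamma$ we have $|p(t)|\ge c(1+|t|)^d$ with $c>0$, so $p_n/p\to1$ uniformly there. With $\beta_n=(m-1)/(n-1)$, identity (1) gives
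$$
1\le Cn\,M_n(z)\left(\sup_\Gamma\frac{|t|^{\beta_n}}{|p_n(t)|}\right)^{n-1}\int_\Gamma\frac{(1+|t|)^{d-1}}{|p_n(t)|^2}\,|dt| .
$$
The integral stays bounded. Since $\beta_n\to\alpha\in(0,d)$, the function in the supremum is uniformly small near $0$ and $\infty$, so it converges to $e^{-L}$ uniformly on $\Gamma$. Thus $\liminf\frac1n\log M_n(z)\ge\min_\Gamma L$. Take the supremum over $\Gamma$. ∎

To pass from $M_n$ to $f_m$, note that
$$
0\le\log M_n-\log|f_m|\le\sum_{k=m}^{m+d-2}\Big|\frac{f_{k+1}}{f_k}\Big|,
\qquad
\frac{f_{k+1}(z)}{f_k(z)}=\frac1{k+1}\sum_{f_k(\zeta)=0}\frac1{z-\zeta}.
$$
The last sum has at most $dn=O(k)$ terms, counted with multiplicity. So $\log M_n-\log|f_m|$ is bounded in $L^1_{\rm loc}$.

Suppose that $\nu(f_m)\to\mu$ along a subsequence. The leading coefficient of $f_m$ is $\binom{dn}{m}=e^{nh(\alpha)+o(n)}$, so (F1) gives
$$
\tfrac1n\log|f_m|\to u:=(d-\alpha)U_\mu+h(\alpha)\quad\text{in }L^1_{\rm loc}. \tag{2}
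$$
Then $\frac1n\log M_n\to u$ in $L^1_{\rm loc}$ as well, and Proposition 1 shows that $u=B$ almost everywhere. Hence $\mu=\Delta B/(2\pi(d-\alpha))$ depends only on $(P,\alpha)$. Call this measure $\mu_{\alpha,P}$. By compactness, $\nu(f_m)\to\mu_{\alpha,P}$ and (2) hold along the whole sequence.

## 3. No stray zeros

**Lemma 2.** Let $y_n$, $a_{k,n}$ and $S$ be holomorphic in a disc $D$. Suppose that
$$
\sum_{k=0}^s a_{k,n}\,n^{-k}y_n^{(k)}=0,\qquad \tfrac1n\log|y_n|\to\operatorname{Re}S\ \text{ in }L^1_{\rm loc}(D),
$$
and that $a_{k,n}\to a_k$ locally uniformly. Define the symbol $\sigma(z,\xi)=\sum_k a_k(z)\xi^k$, and let $z_0\in D$. Then:

(a) $\sigma(z_0,S'(z_0))=0$.

(b) If $y_n(z_n)=0$ for some $z_n\to z_0$, then also $\partial_\xi\sigma(z_0,S'(z_0))=0$.

*Proof.* Put $g_n=y_ne^{-nS}$. Since $n^{-k}y_n^{(k)}=e^{nS}(n^{-1}\partial_z+S')^kg_n$, the functions $g_n$ satisfy equations of the same kind, with symbol $\sigma(z,\xi+S'(z))$. We may therefore assume $S=0$. We must then show that $a_0(z_0)=0$ and, in case (b), that $a_1(z_0)=0$. For (a), take $z_n=z_0$.

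Fix $\varepsilon\in(0,1)$ and a closed disc $D'\subset D$ centred at $z_0$. Let $\zeta_n$ maximize
$$
\tfrac1n\log|y_n(z)|-\varepsilon|z-z_n| \tag{3}
$$
over $D'$. In particular, $y_n(\zeta_n)\ne0$.

By the sub-mean inequality, $\frac1n\log|y_n|\le o(1)$ uniformly on $D'$. So the maximum of (3) is at most $o(1)-\varepsilon|\zeta_n-z_n|$. For each small $\delta>0$, the maximum is also at least the mean of (3) over $|z-z_0|<\delta$, which is at least $-\varepsilon\delta-o(1)$. Hence $\zeta_n\to z_0$.

Maximality gives $|y_n(z)|\le|y_n(\zeta_n)|\,e^{n\varepsilon|z-\zeta_n|}$ on $D'$. For large $n$, Cauchy's estimates on the circle $|z-\zeta_n|=1/(n\varepsilon)$ yield
$$
|q_{k,n}|\le e\,k!\,\varepsilon^k,\qquad\text{where}\quad q_{k,n}=\frac{y_n^{(k)}(\zeta_n)}{n^k\,y_n(\zeta_n)} .
$$
Evaluating the differential equation at $\zeta_n$, we obtain
$$
|a_0(z_0)+a_1(z_0)\,q_{1,n}|\le C\varepsilon^2+o(1), \tag{4}
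$$
with $C$ independent of $\varepsilon$. Thus $a_0(z_0)=O(\varepsilon)$ for every $\varepsilon$, which proves (a).

In case (b) we have $\zeta_n\ne z_n$. Both terms of (3) are then smooth at the interior maximum $\zeta_n$, so their gradients have equal length. This says that $|q_{1,n}|=\varepsilon$. Now (4) gives $|a_1(z_0)|\le C\varepsilon$ for every $\varepsilon$, which proves (b). ∎

**The equation for $f_m$.** Let $0<\alpha<d$. Suppose that $P_n'/P_n=N_n/A_n$, where the polynomials $A_n$ are monic of degree $s$, and $A_n\to A$, $N_n\to N$. Then $N$ has degree $s-1$ and leading coefficient $d$. Differentiating $A_n(P_n^n)'=nN_nP_n^n$ exactly $r=m+s-1$ times gives
$$
\sum_{j=0}^s\binom rjA_n^{(j)}f_m^{(s-j)}-n\sum_{j=0}^{s-1}\binom rjN_n^{(j)}f_m^{(s-1-j)}=0 .
$$
Divide by $n^s$. Since $n^{-j}\binom rj\to\alpha^j/j!$, this is an equation as in Lemma 2. By Taylor's formula its symbol is
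$$
\sigma(z,\xi)=\xi^{s-1}\tau(z,\xi),\qquad
\tau(z,\xi)=\xi A(w)-N(w),\qquad w=z+\alpha/\xi,
$$
for $\xi\ne0$, while $\sigma(z,0)=\alpha^{s-1}(\alpha-d)\ne0$. Direct differentiation gives
$$
\partial_\xi\tau+\alpha\xi^{-2}\,\partial_z\tau=A(w). \tag{5}
$$

**Proof of Theorem A(1) for $0<\alpha<d$.** Weak convergence was proved in §2. It implies that every point of $\operatorname{supp}\mu_{\alpha,P}$ is a limit of zeros of $f_m$. Suppose that, along a subsequence, zeros of $f_m$ tend to a point $z_0$ outside this support.

On a small disc $D$ about $z_0$, the function $u$ in (2) is harmonic, so $u=\operatorname{Re}S$ with $S$ holomorphic. For any choice of $A_n,N_n$ as above, Lemma 2(a) gives
$$
S'(z)\ne0,\qquad \tau(z,S'(z))=0\qquad(z\in D). \tag{6}
$$
Put $w_0=z_0+\alpha/S'(z_0)$.

First apply (6) to the constant sequence $P,P,\dots$, which has the same limit $u$, with $N/A=P'/P$ in lowest terms. It gives $S'(z_0)A(w_0)=N(w_0)$, so $A(w_0)\ne0$ by coprimality. Every root of $P$ is a root of $A$, and hence $P(w_0)\ne0$.

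Now use the given sequence, with $A_n=P_n$ and $N_n=P_n'$. Lemma 2(b) gives $\partial_\xi\tau=0$ at $(z_0,S'(z_0))$. Differentiating (6) then gives $\partial_z\tau=0$ at the same point. By (5), $P(w_0)=0$. This is a contradiction. ∎

## 4. The endpoints

**Lemma 3.** Let $p(t)=\sum_{j=0}^d b_jt^j$ range over a family with bounded coefficients and with $|b_0b_1|$ bounded away from $0$. Write $p^n=\sum_k c_kt^k$. If $1\le m=o(n)$, then for large $n$ the coefficients $c_0,\dots,c_m$ are nonzero and, uniformly,
$$
r_k:=\frac{k\,c_k}{n\,c_{k-1}}=\frac{b_1}{b_0}+O(m/n)\qquad(1\le k\le m).
$$

*Proof.* Comparing coefficients in $p\,(p^n)'=np'p^n$ gives the classical recurrence
$$
k\,b_0c_k=\sum_{j=1}^d(nj+j-k)\,b_jc_{k-j},\qquad c_i=0\ \text{ for }i<0 .
$$
Assume inductively that $|r_i|\ge\frac12|b_1/b_0|$ for $1\le i<k$. Then $c_{i-1}/c_i=O(m/n)$ for these $i$, so $c_{k-j}/c_{k-1}=O(m/n)$ for $2\le j\le d$. Dividing the recurrence by $nb_0c_{k-1}$ gives the estimate for $r_k$, with a constant independent of $k$. For large $n$ this closes the induction. ∎

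**Proof of Theorem A(1) for $\alpha=0$.** Since $P_n^{n-m}$ divides $f_m$, we have $\nu(f_m)\to\mu_{0,P}:=\nu(P)$, and every root of $P$ is a limit of zeros of $f_m$. Lemma 3, with $p(t)=P_n(z+t)$, shows that $f_m$ is eventually zero-free on each compact set disjoint from $Z(PP')$.

Now let $P'(c)=0\ne P(c)$. On a small circle about $c$, write $f_m=\frac{n^m}{m!}P_n^n\,r_1\cdots r_m$. For large $n$, the factor $P_n$ has winding number $0$. Each $r_k$ has the same winding number as $P'/P$, which is positive. So $f_m$ has a zero inside the circle. ∎

**Proof of Theorem A(1) for $\alpha=d$.** The number $f_m(z)$ is the coefficient of $t^{dn-m}$ in $p^n$, where
$$
p(t)=t^dP_n(z+1/t)=1+d(z-c_{P_n})t+\cdots .
$$
Since $dn-m=o(n)$, Lemma 3 shows that $f_m$ is eventually zero-free on each compact set avoiding $c_P$. So $Z(f_m)\to\{c_P\}$ and $\nu(f_m)\to\mu_{d,P}:=\delta_{c_P}$. ∎

## 5. Uniformity and the shadow

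**Proof of Theorem A(2).** Given $(P,\alpha)$, let $m$ be an integer in $[1,dn-1]$ nearest to $\alpha n$. By part (1), fact (F2) applies on $\mathcal P\times[0,d]$ to the maps $Z((P^n)^{(m)})$ and $\int\varphi\,d\nu((P^n)^{(m)})$. ∎

**Proof of Theorem A(3).** Form $M_n$ from the fixed polynomial $P$. If $z_n\to z\notin Z(P)$, then Proposition 1, applied to the translates $P(\cdot+z_n-z)$, gives $\frac1n\log M_n(z_n)\to B(z)$. By (F2), $B$ is continuous off $Z(P)$. The subharmonic function $u$ is everywhere the limit of its means over small discs. So the equality $u=B$, known almost everywhere, holds at every point off $Z(P)$. ∎

**Proof of Theorem B.** The sets $E_{\alpha,P}$ vary continuously over the compact interval $[0,d]$. Their union is therefore compact, and
$$
\mathcal K_P=\bigcup_{0\le\alpha\le d}E_{\alpha,P}. \tag{7}
$$

(1) For $n\ge2$ we have $Z(P^n)\subseteq Z((P^n)')$, so the order $m=0$ adds nothing to $\mathcal Z_{P,n}$. Theorem A(2) and (7) then give
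$$
\varepsilon_M:=\sup_{n\ge M}d_H(\mathcal Z_{P,n},\mathcal K_P)\to0,
$$
locally uniformly in $P$. This also gives the intersection formula and $\mathcal K_P\subseteq\mathcal S_P$. Each $\mathcal Z_{P,n}$ with $n\ge M$ lies within $2\varepsilon_M$ of $\mathcal Z_{P,M}$, so $d_H(\mathcal F_{P,M},\mathcal S_P)\le2\varepsilon_M$.

By Theorem A(2) again,
$$
\int\varphi\,d\bar\nu_{P,n}=\frac{2}{d^2n}\sum_{0\le m<dn}\Big(d-\frac mn\Big)\int\varphi\,d\mu_{m/n,P}+o(1).
$$
This Riemann sum tends to $\int\varphi\,d\rho_P$, locally uniformly in $P$. For fixed $n$, the objects $\mathcal Z_{P,n}$, $\mathcal F_{P,n}$ and $\bar\nu_{P,n}$ are continuous in $P$, by continuity of roots. Hence so are their locally uniform limits.

Clearly $\operatorname{supp}\rho_P\subseteq\mathcal K_P$. If a continuous $\varphi\ge0$ is positive somewhere on $\mathcal K_P$, then $\int\varphi\,d\mu_{\alpha,P}>0$ for some $\alpha\in(0,d)$, and hence on an interval. So $\int\varphi\,d\rho_P>0$, which gives the reverse inclusion.

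(2) By (7), only connectedness remains. Split $\mathcal K_P$ into disjoint compact sets $X$ and $Y$ with $c_P\in X$. The set of $\alpha$ with $E_{\alpha,P}\subseteq X$ is open and closed in $[0,d]$, and it contains $d$. It is therefore all of $[0,d]$, so $Y$ is empty.

(3) A compact set disjoint from $\mathcal K_P$ has a neighbourhood that meets only finitely many of the finite sets $\mathcal Z_{P,n}$. This gives the assertions about transients. Being isolated, and countable in number, they change neither the interior nor the area.

(4) A compact connected set with at least two points is perfect. All points of $\mathcal S_P$ outside $\mathcal K_P$ are isolated, by (3).

(5) Since $\mathcal S_{P^k}$ is the closure of $\bigcup_n\mathcal Z_{P,kn}$, these sets are nested along divisibility. Each contains $\mathcal K_P$ and lies within $\varepsilon_k$ of it. ∎

This completes the proofs of Theorems A and B.

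## 6. Two examples

The remaining assertions of the four main theorems of [HS1] are examples. Part (1) below is their Theorem 1.4. Part (2) gives the incomparability asserted in their Theorem 1.3(iv), by a new example that needs no computer calculation.

**Theorem C.**

1. Let $0<a<4$ and $\Pi(z)=z^4+az^3-(a-a^2/8)z^2+az+1$. Put $\omega=\frac12\sqrt{16-a^2}$ and $\chi=4/\sqrt{4-a}$. Then $\mathcal K_\Pi$ is disjoint from $(0,\infty)$. For large odd $n$, the polynomial $(\Pi^n)^{(2n)}$ has a simple positive zero $\sigma_a/n+O(n^{-2})$, where $\sigma_a$ is the unique solution of $e^{(a+4)\zeta/2}=\chi\cos\omega\zeta$ in $(0,\pi/(2\omega))$. So $\Pi$ has infinitely many transients. For large even $n$, one of $(\Pi^n)^{(2n+1)}$ and $(\Pi^n)^{(2n+2)}$ has a positive zero.
2. For $P=(1+z)(1+z^5)+\varepsilon z^2$ with $\varepsilon\ne0$ small, neither of $\mathcal S_{P^2}$ and $\mathcal S_{P^3}$ contains the other.

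Both parts use the circle-and-ray argument of [HS1, Proposition 6.2], in the following form. The modulus condition is the one studied by De Angelis [DA].

**Lemma 4.** Let $P$ and $x$ be real, with $x\notin Z(PP')\cup\{c_P\}$, and put $p(t)=P(x+t)$. Suppose that $|p(t)|<p(|t|)$ for $t\notin[0,\infty)$, and that $\phi(r)=rp'(r)/p(r)$ has positive derivative for $r>0$. Then $x\notin\mathcal K_P$.

*Proof.* By (7) and Theorem A(3), it suffices to show that $B$ is harmonic near $x$ for each $\alpha\in(0,d)$. Since $\phi$ increases from $0$ to $d$, there is $r>0$ with $\phi(r)=\alpha$. The implicit function theorem gives a holomorphic solution $t(z)$ of $tP'(z+t)/P(z+t)=\alpha$ with $t(x)=r$. Thus $\eta=1$ is a critical point of $\eta\mapsto L_z(t(z)\eta)$ for all $z$ near $x$.

For $z=x$, this point is the unique maximum on the unit circle and the unique minimum on $[0,\infty]$. Both extrema are nondegenerate, because $\phi'(r)>0$ and $L_x$ is harmonic near $r$. So both extremal properties persist for $z$ near $x$. The ray through $t(z)$ is an escape path, and every escape path meets the circle $|t|=|t(z)|$. Hence $B(z)=L_z(t(z))$, which is harmonic. ∎

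**Proof of Theorem C(1).** With $\lambda=4/(a+4)\in(\frac12,1)$, expansion gives
$$
\Pi(w)=2\lambda^{-2}w^2\,(2v^2-1),\qquad v=v(w)=\tfrac\lambda2(w+w^{-1})+1-\lambda .
$$
For $|w|=r$,
$$
|v-1|+|v+1|\le\frac{\lambda}{2r}\big(|w-1|^2+|w+1|^2\big)+2(1-\lambda)=2v(r).
$$
It follows that
$$
|2v^2-1|\le|v|^2+|v^2-1|=\tfrac12\big(|v-1|+|v+1|\big)^2-1\le2v(r)^2-1 .
$$
Thus $\Pi(r)=\max_{|w|=r}|\Pi(w)|$. By Hadamard's three-circles theorem, $\psi(r)=r\Pi'(r)/\Pi(r)$ is nondecreasing. It is positive for $r>0$, since $\psi(0)=0$ and $\psi'(0)=a$. So $\Pi$ and $\Pi'$ are positive on $(0,\infty)$, while $c_\Pi=-a/4<0$.

Let $x>0$. For $t\notin[0,\infty)$ we have $|\Pi(x+t)|\le\Pi(|x+t|)<\Pi(x+|t|)$. Also $\phi(r)=\frac r{x+r}\psi(x+r)$ has positive derivative. Lemma 4 gives $x\notin\mathcal K_\Pi$.

We locate the zeros as in [HS1]. For fixed $j$ and bounded $\zeta\in\mathbb C$, Cauchy's formula shows that $(\Pi^n)^{(2n+j)}(\zeta/n)$ is a positive multiple, independent of $\zeta$, of
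$$
\int_{-\pi}^{\pi}\big(2v(e^{i\theta})^2-1\big)^n\,e^{-ij\theta}\,\big(1-\zeta e^{-i\theta}/n\big)^{-2n-j-1}\,d\theta .
$$
The last factor is $\exp(2\zeta e^{-i\theta})+O(1/n)$. On the unit circle, $v=\lambda\cos\theta+1-\lambda\in(-1,1]$. So $|2v^2-1|<1$ except at $\theta=0$ and $\theta=\pm\theta_a$, where $\theta_a=\arccos(-a/4)$. Near these points, $2v^2-1$ equals, respectively,
$$
1-2\lambda\theta^2+\cdots\qquad\text{and}\qquad-\big(1-8\lambda\chi^{-2}(\theta\mp\theta_a)^2+\cdots\big).
$$
By Laplace's method, the integral is $\sqrt{\pi/(2\lambda n)}$ times
$$
e^{2\zeta}+(-1)^n\chi\,e^{-a\zeta/2}\cos(\omega\zeta+j\theta_a)+O(1/n). \tag{8}
$$

For odd $n$, take $j=0$. On $[0,\pi/(2\omega)]$, the function $e^{(a+4)\zeta/2}-\chi\cos\omega\zeta$ has positive derivative. It changes sign there, since $\chi>2$. So its zero $\sigma_a$ is unique and simple. By Rouché's theorem, (8) has exactly one zero near $\sigma_a$, at distance $O(1/n)$. That zero is real by conjugation symmetry.

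For even $n$, choose $j\in\{1,2\}$ with $\cos j\theta_a\le-\frac12$. This is possible because $\theta_a\in(\pi/2,\pi)$. For large $n$, (8) is then negative at $\zeta=0$ and positive at a large fixed $\zeta>0$, so it has a positive zero. ∎

**Proof of Theorem C(2).** Let $P_0=(1+z)(1+z^5)$. Lemma 4 applies at $x=0$, with $\phi(r)=\frac r{1+r}+\frac{5r^5}{1+r^5}$, so $0\notin\mathcal K_{P_0}$. For $n\ge4$ all coefficients of $P_0^n$ are positive, so $0\notin\mathcal Z_{P_0,n}$.

Use Theorem B(1) for large $n$, and continuity of roots for the finitely many other $n\ge4$. We obtain an open disc $D$ about $0$ that misses $\mathcal Z_{P,n}$ for all $n\ge4$ and all small $\varepsilon$. Hence
$$
\mathcal S_{P^2}\cap D=\mathcal Z_{P,2}\cap D,\qquad \mathcal S_{P^3}\cap D=\mathcal Z_{P,3}\cap D. \tag{9}
$$
Shrink $D$ so that $0$ is the only point of $\mathcal Z_{P_0,2}\cup\mathcal Z_{P_0,3}$ in $\overline D$. The zeros in (9) then tend to $0$ with $\varepsilon$. They come exactly from the orders $m$ for which $z^m$ is missing from $P_0^n$. For such an order,
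$$
(P^n)^{(m)}(z)/m!=z^qG(z)+\varepsilon H(z,\varepsilon),
$$
where $G$ and $H$ are polynomials, $G(0)\ne0$, and $H(0,0)$ is $n$ times the coefficient of $z^{m-2}$ in $P_0^{n-1}$. The cases are as follows.

| $n$ | $m$ | $q$ | $H(0,0)$ | modulus of the zeros in $D$ |
|---|---|---|---|---|
| 2 | 3, 8 | 2 | nonzero | $\asymp\lvert\varepsilon\rvert^{1/2}$ |
| 2 | 4, 9 | 1 | $0$ | $o(\lvert\varepsilon\rvert)$ |
| 3 | 4, 9, 14 | 1 | nonzero | $\asymp\lvert\varepsilon\rvert$ |

For small $\varepsilon\ne0$, the two sets in (9) are therefore nonempty and disjoint. ∎
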